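\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathcal{E}}
\newcommand\ep{\epsilon}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Rank{\operatorname{Rank}}
\newcommand\Sign{\operatorname{Sign}}
\newcommand\sign{\operatorname{sign}}
\newcommand\im{\operatorname{im}}
\newcommand\vol{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopy invariance of twisted rho invariants]
{Small eigenvalues, bordism and the\\ homotopy invariance of twisted rho invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

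\begin{abstract}
Let $X$ be a closed oriented manifold of odd dimension, $\E$ a flat hermitian bundle and $H$ a flux form of odd degree. Benameur and Mathai showed that the twisted rho invariant $\rho(X,\E,H)$ depends only on $(X,\E,[H])$, and that it is an oriented homotopy invariant if $\pi_1(X)$ is torsion free and satisfies the maximal Baum--Connes conjecture. We give a short proof of these results. An inequality between hermitian matrices shows that the integer $\rho(X,\E,H)-\rho(X,\E,0)$ is a homotopy invariant for every fundamental group. The remaining case $H=0$, which is Keswani's theorem, is proved by a bordism argument that needs no secondary index theory over $C^*$-algebras.
\end{abstract}

\keywords{twisted rho invariant, twisted de Rham cohomology, spectral flow, bordism, Baum--Connes conjecture, homotopy invariance}
\subjclass[2020]{Primary 58J28; Secondary 58J30, 57R20, 19K56.}

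\maketitle

\section*{Introduction}

The eta invariant entered geometry as the boundary term in the signature theorem of Atiyah, Patodi and Singer \cite{APS1,APS2,APS3}. It depends on the Riemannian metric. This dependence cancels when a flat unitary bundle is compared with the trivial bundle of the same rank, and the resulting rho invariant is a diffeomorphism invariant. Lens spaces show that it is not in general a homotopy invariant. Benameur and Mathai \cite{BM} extended the construction to the de Rham complex twisted by a closed form of odd degree, a complex which originates in string theory \cite{RW} and whose analytic torsion was studied in \cite{MW}.

Let $X$ be a closed oriented Riemannian manifold of dimension $2m-1$, and let $\E$ be a flat hermitian bundle on $X$. By a \emph{flux} we mean a closed form
$$
H=\sum_{j\ge0} i^{j+1}H_{2j+1},\qquad H_{2j+1}\in\Omega^{2j+1}(X,\mathbb R).
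$$
Put $d_H=\nabla^\E+H\wedge\cdot\,$. The twisted odd signature operator acts on forms of even degree by
$$
D^\E_H=i^m(-1)^k\bigl(d_H\star-\star\, d_{-\overline H}\bigr)\quad\text{on }\Omega^{2k}(X,\E),
$$
and the twisted rho invariant is
$$
\rho(X,\E,H)=\eta(D^\E_H)-\Rank(\E)\,\eta(D^\C_H).
$$
According to \cite{BM}, this number does not depend on the metrics or on the representative of $[H]$. The main theorem of that paper \cite[Theorem 6.1]{BM} says that if $\Gamma=\pi_1(X)$ is torsion free and its maximal Baum--Connes map is an isomorphism, then
$$
\rho(X',h^*\E,h^*H)=\rho(X,\E,H)
$$
for every oriented homotopy equivalence $h\colon X'\to X$. The hypothesis holds for all torsion-free groups with the Haagerup property \cite{HK}. We prove these statements as Theorems \ref{thm:stable} and \ref{thm:main}.

The arguments of \cite{BM} rest on a twisted index theorem for manifolds with boundary and on a twisted version of the analytic surgery of Higson and Roe \cite{HR}. We need neither, because the flux can be separated from the fundamental group. Along the path $tH$ the rho invariant changes only by jumps, and each jump is a combination of signatures of the form $\pm\int d_{tH}\alpha\wedge\overline\alpha$ on spaces of small eigenforms. Pull-back by $h$ preserves this form exactly. Projecting to the small eigenforms of $X'$ makes an error which is \emph{quadratic} in $d_{tH}\alpha$, and such an error cannot change a signature. Hence
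$$
\rho(X,\E,H)-\rho(X',h^*\E,h^*H)\quad\text{is independent of }H,
$$
with no hypothesis on $\Gamma$ (Theorem \ref{thm:flux}). This appears to be new. Its closest precedent is the work of Farber and Levine \cite{FL}, who proved the homotopy invariance of the jumps along an analytic path of flat connections by computing them from a linking form. Here the jumps are compared without being computed. Hilsum and Skandalis \cite{HS} exploited the compatibility of $h^*$ with the intersection form for a different purpose, and the analogous integer for the Dirac operator was expressed through spectral flow in \cite{BM2}.

For $H=0$ the theorem is due to Keswani \cite{Kes}, following work of Neumann \cite{Ne}, Weinberger \cite{We} and Mathai \cite{Ma}. Other proofs were given by Piazza and Schick \cite{PS}, Higson and Roe \cite{HR}, and Deeley and Goffeng \cite{DG}. Each of these four proofs builds a secondary invariant from operators over $C^*\Gamma$ and must then relate it to eta invariants. We do not quote this case, but prove it in Section \ref{sect:homotopy} from classical theorems. The plan of that section is Weinberger's \cite{We}: obtain a bordism from the Novikov conjecture and show that its signature defect vanishes. He uses intersection homology and $L$-theory. We use instead a theorem of Kahn \cite{Kahn}, whose connection with the Novikov conjecture is explained by Davis \cite{Da}, together with an argument that L\"uck and Schick \cite{LS} gave for $L^2$-signatures of Poincar\'e complexes. Rational bordism also plays a central role in \cite{PS}.

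\section{Twisted de Rham complexes and the odd signature operator}

Manifolds and maps between them are smooth. The metric of a flat hermitian bundle is understood to be parallel, the Hodge operator $\star$ is complex linear, and $N=\Rank(\E)$. For a hermitian operator or form on a finite dimensional space, possibly degenerate, $\sign$ denotes the number of positive eigenvalues minus the number of negative ones.

\subsection{Twisted cohomology}
Since $H$ is closed and odd, $d_H^2=0$. Write $H^\bullet(X,\E,H)=\ker d_H/\im d_H$. We recall two standard properties, cf.\ \cite{MW}.

\begin{lemma}\label{lem:coh}
\begin{enumerate}
\item Up to isomorphism, $H^\bullet(X,\E,H)$ depends on $H$ only through $[H]$.
\item A homotopy equivalence $h\colon X'\to X$ induces an isomorphism from $H^\bullet(X,\E,H)$ to $H^\bullet(X',h^*\E,h^*H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an even form $B$ we have $d_{H+dB}=e^{-B}d_He^{B}$, which gives (1). For (2), filter both complexes by degree. The part of $d_H$ of degree one is the flat connection $\nabla^\E+iH_1$, and the rest raises degrees by at least three. The $E_2$ terms of the two spectral sequences are therefore cohomology groups with local coefficients, on which $h^*$ is bijective. The filtrations are finite, so (2) follows.
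\end{proof}

\subsection{The twisted odd signature operator}
On the space $\Omega^\bullet(X,\E)$ of forms of all degrees, define
$$
T=i^{m+p(p+1)}\star\ \text{ on $p$-forms},\qquad S=Td_H,\qquad \Delta=d_H^\dagger d_H+d_Hd_H^\dagger,
$$
where $\dagger$ denotes the formal adjoint. The operator $\Delta$ is elliptic, and Hodge theory identifies $\ker\Delta$ with $H^\bullet(X,\E,H)$.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item $T$ is a unitary involution which reverses parity, and $d_H^\dagger=Td_HT$.
\item $S$ is symmetric and preserves parity, $\Delta$ commutes with $T$ and $d_H$, and $\Delta S=S^3$.
\item On even forms, $D_H^\E=S+TST$ and $(D^\E_H)^2=\Delta$. The product of $S$ and $TST$ is zero in either order.
\item If $h\colon X'\to X$ has degree one, and $S'$ is defined by $h^*\E$, $h^*H$ and any metric on $X'$, then
$\langle S'h^*\alpha,h^*\alpha\rangle=\langle S\alpha,\alpha\rangle$ for all $\alpha\in\Omega^\bullet(X,\E)$.
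\end{enumerate}
\end{lemma}

\begin{proof}
We have $\star^2=1$, and $p(p+1)+q(q+1)\equiv-2m \bmod 4$ when $p+q=2m-1$. Thus $T^2=1$. The usual formulas for adjoints read $T\nabla^\E T=(\nabla^\E)^\dagger$ and $T(\xi\wedge)T=-(\xi\wedge)^\dagger$ for a real $1$-form $\xi$. Applying the latter $2j+1$ times and reversing the order of the factors gives $T(H_{2j+1}\wedge)T=(-1)^{j+1}(H_{2j+1}\wedge)^\dagger$. The same sign arises on conjugating $i^{j+1}$, which proves (1).

Next, $T=i^m(-1)^k\star$ in degree $2k$ and $T=-i^m(-1)^{k+j}\star$ in degree $2k+2j+1$. Since $-\overline H=\sum(-1)^ji^{j+1}H_{2j+1}$, this gives $D^\E_H=Td_H+d_HT=S+TST$. The other assertions of (2) and (3) follow from (1) and $d_H^2=0$.

Finally, for a $p$-form $\beta$ we have $\langle T\beta,\alpha\rangle=i^{m+p(p+1)}\int_X\beta\wedge\overline\alpha$, the coefficients being paired by the metric of $\E$. The right side does not involve the Riemannian metric and is preserved by $h^*$. As $h^*$ intertwines the differentials, (4) follows.
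\end{proof}

\section{Variation of the twisted rho invariant}\label{sect:var}

\subsection{The jump formula}\label{sect:jump}
We use the standard variation formula for eta invariants \cite[\S\S2 and 4]{APS3}, \cite[\S1.13]{Gi}. Let $A_t$ be a smooth family of self-adjoint elliptic differential operators of first order on a closed manifold of odd dimension, and suppose that $\pm\ep$ are never eigenvalues. Then
\begin{equation}\label{eq:var}
\frac{d}{dt}\Bigl(\eta(A_t)-\sum_{|\lambda|<\ep}\sign\lambda\Bigr)=-\frac{2}{\sqrt\pi}\,a_t .
\end{equation}
Here $\lambda$ runs over the eigenvalues of $A_t$, the expression in parentheses is smooth in $t$, and $a_t$ is the coefficient of $u^{-1/2}$ in the expansion of $\Tr(\dot A_te^{-uA_t^2})$ as $u\downarrow0$. This coefficient is the integral of a density determined locally by $A_t$ and $\dot A_t$.

Let $(g_t,H_t)$ be a smooth family of Riemannian metrics and fluxes on $X$, with operators $d_t$, $T_t$, $S_t$, $\Delta_t$ and rho invariants $\rho_t$. Fix $t_0$, and choose $\ep>0$ so that $\Delta_{t_0}$ has no eigenvalue in $(0,\ep^2]$, with coefficients either in $\E$ or in $\C$. Let $V_t\subset\Omega^\bullet(X,\E)$ be the sum of the eigenspaces of $\Delta_t$ with eigenvalue less than $\ep^2$, and let $\Pi_t$ be the orthogonal projection onto it. For $t$ near $t_0$ the projection $\Pi_t$ is the integral of the resolvent over a fixed circle. It therefore depends continuously on $t$ as an operator from $L^2$ to $C^k$, for every $k$. In particular $\dim V_t$ is constant, and $V_{t_0}=\ker\Delta_{t_0}$. By Lemma \ref{lem:alg}(2), $\Pi_t$ commutes with $d_t$, $T_t$ and $S_t$. Put
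$$
s_t(\E)=\sign\bigl(S_t|_{V_t}\bigr).
$$

\begin{proposition}\label{prop:jump}
For $t$ near $t_0$ we have $\rho_t-\rho_{t_0}=s_t(\E)-Ns_t(\C)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:alg}(3), the eigenforms of $D^\E_{H_t}$ with $|\lambda|<\ep$ span $V_t^{\rm even}$. On this space the operator is the sum of two hermitian operators with orthogonal ranges. One is $S_t$, and the other is conjugate under $T_t$ to $S_t|_{V_t^{\rm odd}}$. Hence $\sum_{|\lambda|<\ep}\sign\lambda=s_t(\E)$.

After conjugating by automorphisms of $\Lambda^\bullet T^*X$, we may assume that the $L^2$ inner product does not depend on $t$. In a parallel unitary frame of $\E$, the family $D^\E_{H_t}$ is the sum of $N$ copies of $D^\C_{H_t}$. The local terms in \eqref{eq:var} therefore cancel, and $\rho_t-s_t(\E)+Ns_t(\C)$ is constant near $t_0$. Both signatures vanish at $t_0$, since $S_{t_0}$ is zero on $\ker\Delta_{t_0}$.
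\end{proof}

\subsection{Variation of the metrics and of the flux}

\begin{theorem}\label{thm:stable}
The invariant $\rho(X,\E,H)$ is independent of the Riemannian metric, of the parallel hermitian metric on $\E$, and of the choice of the flux $H$ in its cohomology class.
\end{theorem}

\begin{proof}
The hermitian metric does not occur in $D_H^\E$. Join two Riemannian metrics, and two cohomologous fluxes, by straight lines. By Lemma \ref{lem:coh}(1), $\dim\ker\Delta_t$ is constant, for both $\E$ and $\C$. Near any $t_0$ the inclusion $\ker\Delta_t\subset V_t$ is then an equality, so $s_t(\E)=s_t(\C)=0$. By Proposition \ref{prop:jump}, $\rho_t$ is locally constant.
\end{proof}

\section{Spectral flow and homotopy equivalences}\label{sect:flow}

Let $h\colon X'\to X$ be an oriented homotopy equivalence. Fix Riemannian metrics on $X$ and $X'$, and put $H_t=tH$. Primes denote the objects on $X'$ defined by $\E'=h^*\E$ and $h^*H_t$. Given $t_0$, choose one $\ep$ as in \S\ref{sect:jump} for both manifolds.

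\begin{proposition}\label{prop:key}
For $t$ near $t_0$ we have $s_t(\E)=s'_t(\E')$.
\end{proposition}

\begin{proof}
Since $\Pi_t\colon L^2\to C^0$ is continuous in $t$, there is a constant $C$ such that $\|h^*\beta\|\le C\|\beta\|$ for all $\beta\in V_t$ and all $t$ near $t_0$. For the same reason the map
$$
F_t=\Pi'_t\,h^*\colon V_t\longrightarrow V'_t
$$
varies continuously. At $t_0$ it is the map induced by $h$ on twisted cohomology, which is bijective by Lemma \ref{lem:coh}(2). So $F_t$ is bijective for $t$ near $t_0$. We now drop the index $t$.

Let $\alpha\in V$, and write $h^*\alpha=F\alpha+\gamma$ with $\gamma=(1-\Pi')h^*\alpha$. Since $S'$ commutes with $\Pi'$, Lemma \ref{lem:alg}(4) gives
$$
\langle S\alpha,\alpha\rangle=\langle S'F\alpha,F\alpha\rangle+\langle S'\gamma,\gamma\rangle .
$$
On an eigenspace of $\Delta'$ with eigenvalue $\nu\ge\ep^2$, the identity $\Delta'S'=S'^3$ shows that every eigenvalue $\lambda$ of $S'$ is $0$ or $\pm\sqrt\nu$, so that $|\lambda|\le\lambda^2/\ep$. Also $d'\gamma=(1-\Pi')h^*d\alpha$, and $d\alpha\in V$. Therefore
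$$
|\langle S'\gamma,\gamma\rangle|\le\frac1\ep\|S'\gamma\|^2=\frac1\ep\|d'\gamma\|^2
\le\frac{C^2}\ep\|d\alpha\|^2=\frac{C^2}\ep\|S\alpha\|^2 .
$$
With $c=C^2/\ep$, we have shown that
\begin{equation}\label{eq:key}
S-cS^2\ \le\ F^\dagger S'F\ \le\ S+cS^2\qquad\text{on }V.
\end{equation}
The norm of $S|_V$ tends to zero as $t\to t_0$. Once it is less than $1/c$, both outer operators in \eqref{eq:key} have the same signature as $S|_V$. The signature is monotone, by the min-max principle, so $F^\dagger S'F$ has this signature too. As $F$ is bijective, that is also the signature of $S'|_{V'}$.
\end{proof}

\begin{theorem}\label{thm:flux}
Let $h\colon X'\to X$ be an oriented homotopy equivalence of closed manifolds of odd dimension, with arbitrary fundamental group. For every flat hermitian bundle $\E$ and every flux $H$ on $X$,
$$
\rho(X,\E,H)-\rho(X,\E,0)=\rho(X',h^*\E,h^*H)-\rho(X',h^*\E,0)\in\Z .
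$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:key} to $\E$ and to $\C$. By Proposition \ref{prop:jump}, the function $\rho_t-\rho'_t$ is locally constant on $[0,1]$, and so is $\rho_t$ modulo $\Z$.
\end{proof}

\section{Homotopy invariance}\label{sect:homotopy}

Let $C^*\Gamma$ be the maximal $C^*$-algebra of a group $\Gamma$. When $\Gamma$ is torsion free, the maximal Baum--Connes map is the assembly map
$$
\mu\colon K_*(B\Gamma)\longrightarrow K_*(C^*\Gamma).
$$

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected oriented manifold of dimension $2m-1$ whose fundamental group $\Gamma$ is torsion free, and suppose that $\mu$ is an isomorphism. Then for every oriented homotopy equivalence $h\colon M'\to M$, every flat hermitian bundle $\E$ and every flux $H$ on $M$,
$$
\rho(M',h^*\E,h^*H)=\rho(M,\E,H).
$$
\end{theorem}

The proof uses only that $\mu\otimes\Q$ is bijective. By Theorem \ref{thm:flux} we may take $H=0$.

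Let $\sigma\colon\Gamma\to U(N)$ be the holonomy of $\E$. A space \emph{over $B\Gamma$} is a space with a map to $B\Gamma$. It carries a flat bundle $\E_\sigma$, and we write $\rho_\sigma$ and $\Sign_\sigma$ for the untwisted rho invariant and the signature with coefficients in that bundle. When $m$ is odd, the skew-hermitian intersection form is first multiplied by $i$. The representation $\sigma$ also induces a homomorphism $\sigma_*\colon K_0(C^*\Gamma)\to K_0(M_N(\C))=\Z$.

\subsection{Review of classical results}
All manifolds below are oriented and may be disconnected. For a closed manifold $f\colon Q\to B\Gamma$ put
$$
\ell(Q)=f_*\bigl(L(Q)\cap[Q]\bigr)\in H_*(B\Gamma;\Q),
$$
where $L$ is the Hirzebruch class. This is a bordism invariant. We need the following facts.

\begin{enumerate}
\item[(a)] \emph{Signature defect} \cite[Theorem 2.4]{APS2}. If $W$ is a compact manifold of dimension $2m$ over $B\Gamma$, then $\rho_\sigma(\partial W)=N\Sign(W)-\Sign_\sigma(W)$.

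\item[(b)] \emph{Product formula} \cite[\S4]{APS3}, \cite[\S1]{Ne}. Let $Q$ be closed, of odd dimension and over $B\Gamma$, and let $P$ be closed of dimension divisible by four. Map $Q\times P$ to $B\Gamma$ through $Q$. Then $\rho_\sigma(Q\times P)=\rho_\sigma(Q)\Sign(P)$.

\item[(c)] \emph{Mishchenko's signature} \cite{Mi}; see also \cite{HRs} and \cite[\S2]{LS}. A finite oriented Poincar\'e complex $Y$ of dimension $2m$ over $B\Gamma$ determines a class $x\in K_0(C^*\Gamma)$ such that $\sigma_*x=\Sign_\sigma(Y)$ for every finite dimensional unitary representation $\sigma$. It is the class of the nonsingular hermitian form over $\C\Gamma$ to which algebraic surgery reduces the chain complex of $Y$.

\item[(d)] \emph{Higher signatures} (Mishchenko, Kasparov \cite{Kas}; see also \cite{HS}). If $\mu\otimes\Q$ is injective, then $\ell$ is an invariant of oriented homotopy equivalence over $B\Gamma$.

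\item[(e)] \emph{Rational bordism} (Thom; see \cite{CF}). There are closed manifolds $Q_a$ over $B\Gamma$ whose fundamental classes give a basis of $H_*(B\Gamma;\Q)$. They form a basis of $\Omega^{SO}_*(B\Gamma)\otimes\Q$ as a module over $\Omega^{SO}_*\otimes\Q$.

\item[(f)] \emph{Kahn's theorem} \cite{Kahn}; see also \cite{Da}. The only rational linear combinations of Pontryagin numbers that are oriented homotopy invariants are the multiples of the signature. Dually, the kernel of the signature on $\Omega^{SO}_{4k}\otimes\Q$ is spanned by differences $[P']-[P]$ of oriented homotopy equivalent closed manifolds.
\end{enumerate}

\subsection{Surjectivity of the assembly map}

\begin{proposition}\label{prop:bordant}
Suppose that $\mu\otimes\Q$ is surjective. Let $g\colon Z'\to Z$ be an oriented homotopy equivalence over $B\Gamma$ between closed manifolds of dimension $2m-1$. If $Z$ and $Z'$ are bordant over $B\Gamma$, then $\rho_\sigma(Z)=\rho_\sigma(Z')$.
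\end{proposition}

\begin{proof}
Let $W$ be a bordism. Close it up by attaching the mapping cylinder $K$ of $g$ along $\partial K=Z\sqcup Z'$. The pair $(K,\partial K)$ is homotopy equivalent to $Z\times([0,1],\{0,1\})$. Hence $Y=W\cup K$ is, up to homotopy, a finite oriented Poincar\'e complex over $B\Gamma$, by the gluing theorem for Poincar\'e pairs \cite[\S2]{Wa}.

The usual proof of Novikov additivity shows that $\Sign_\sigma(Y)=\Sign_\sigma(W)$. Indeed, take coefficients in $\E_\sigma$ and let $U$ be the kernel of $H^m(Y)\to H^m(K)$. It is the image of $H^m(W,\partial W)$, so the intersection form on $U$ has signature $\Sign_\sigma(W)$. By duality, $U^\perp$ is the image of $H^m(K,\partial K)$. The map $H^m(K,\partial K)\to H^m(K)$ is zero, so $U^\perp\subset U$. A subspace that contains its orthogonal complement has the signature of the whole space, which proves the claim.

Let $1$ denote the trivial one dimensional representation, to which the claim also applies. By (a) and (c),
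$$
\rho_\sigma(Z)-\rho_\sigma(Z')=N\Sign(Y)-\Sign_\sigma(Y)=N\,1_*x-\sigma_*x .
$$
A nonzero multiple of $x$ lies in the image of $\mu$. It is therefore the index class of a Dirac operator $\mathcal D$ on a closed manifold of even dimension over $B\Gamma$, by the geometric description of $K$-homology \cite{BD,BHS}. The homomorphism $\sigma_*$ sends this class to the index of $\mathcal D$ twisted by $\E_\sigma$. Since $\E_\sigma$ is flat, its Chern character is $N$, and by the Atiyah--Singer theorem that index is $N$ times the index of $\mathcal D$. Thus $\sigma_*x=N\,1_*x$.
\end{proof}

\subsection{Injectivity of the assembly map}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Regard $M$ as a manifold over $B\Gamma$ by the classifying map, and $M'$ by its composite with $h$. Using (e), write
$$
[M]-[M']=\sum_a[Q_a]\cdot p_a,\qquad p_a\in\Omega^{SO}_{4*}\otimes\Q,
$$
a finite sum. The signature theorem gives $\ell(Q\times P)=\Sign(P)\,\ell(Q)$. So (d) yields
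$$
\sum_a\Sign(p_a)\,\ell(Q_a)=\ell(M)-\ell(M')=0 .
$$
The classes $\ell(Q_a)$ are linearly independent, since their components of top degree are the fundamental classes. Hence every $p_a$ has signature zero.

Now apply (f), and multiply by an integer $k\ge1$ to clear denominators and torsion. We obtain oriented homotopy equivalences $P'_a\to P_a$, with $kp_a=[P'_a]-[P_a]$, such that
$$
Z=kM\sqcup\bigsqcup_a Q_a\times P_a\qquad\text{and}\qquad Z'=kM'\sqcup\bigsqcup_a Q_a\times P'_a
$$
are bordant over $B\Gamma$. They are also oriented homotopy equivalent over $B\Gamma$, so $\rho_\sigma(Z)=\rho_\sigma(Z')$ by Proposition \ref{prop:bordant}. Since $\Sign(P_a)=\Sign(P_a')$, the products contribute equally to both sides by (b). This leaves $k\rho_\sigma(M)=k\rho_\sigma(M')$. The theorem is proved for $H=0$, and Theorem \ref{thm:flux} gives it for every $H$.
\end{proof}

\begin{remark}
Theorem \ref{thm:flux} carries other results on the untwisted invariant over to every flux. For example, $\rho(M,\E,H)-\rho(M',h^*\E,h^*H)$ is rational for every $\Gamma$, by Weinberger's appendix to \cite{FL}. It vanishes if $\Gamma$ is torsion free and satisfies the isomorphism conjecture in $L$-theory, by \cite{We}.
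\end{remark}

\appendix
\section{The eta invariant depends on the representative of the flux}

This appendix is not used above. Besides the invariance of $\rho$, \cite[Theorem 4.2]{BM} asserts that $\eta(D^\E_H)$ itself depends only on $[H]$. We left that assertion out of Theorem \ref{thm:stable} because it is false.

Let $X$ be a flat $3$-torus, let $\E=\C$, and let $H=-f\vol$ with $\int f=0$, so that $H$ is exact. If $\pi$ is the projection onto $0$-forms, then $D_{tH}=\sum_j\gamma_j\partial_j+tf\pi$, where $\gamma_j^2=-1$ and $\pi\gamma_j\pi=0$. Hence $D_{tH}^2=-\bigl(\sum\partial_j^2+\sum b_j\partial_j+b\bigr)$ with
$$
b_j=-tf(\gamma_j\pi+\pi\gamma_j),\qquad b=-t\sum_j(\partial_jf)\gamma_j\pi-t^2f^2\pi .
$$
The formula for the second heat coefficient \cite[\S4.1]{Gi} gives, in \eqref{eq:var},
$$
a_t=(4\pi)^{-3/2}\int_X f\,\tr\Bigl(\pi\bigl(b-\tfrac12\textstyle\sum\partial_jb_j-\tfrac14\sum b_j^2\bigr)\Bigr)
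=-\frac{t^2}{4}\,(4\pi)^{-3/2}\displaystyle\int_Xf^3 .
$$
The kernel has constant dimension by Lemma \ref{lem:coh}(1), so there are no jumps. Therefore
$$
\eta(D_H)-\eta(D_0)=\frac1{48\pi^2}\int_Xf^3,
$$
which need not vanish.

\end{document}
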